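\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\ew}{\mathrm{ew}}

\begin{document}
\title{Weak degeneracy of sparse graphs and\\ locally planar graphs of girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Wang, Wu, Zhou and Zhu proved that planar graphs of girth at least $5$ are weakly $2$-degenerate. This paper replaces planarity by a density condition: every graph of girth at least $5$ with maximum average degree at most $\frac{10}{3}+\frac1{672}$ is weakly $2$-degenerate. This covers all graphs of girth at least $5$ on the projective plane, the torus and the Klein bottle. On a surface of Euler genus $g$, the minimal graphs of girth at least $5$ that are not weakly $2$-degenerate have $O(g)$ vertices and edge-width $O(\log g)$. The order of the last bound is best possible.
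\end{abstract}

\section{Introduction}

Weak degeneracy, due to Bernshteyn and Lee \cite{BL}, describes a greedy coloring procedure in which a vertex may spare one neighbor that has fewer colors left. For a graph $G$, a function $f:V(G)\to\mathbb Z$ and $U\subseteq V(G)$, put $f_{-U}(v)=f(v)-|N_G(v)\cap U|$ for $v\notin U$. We call $f(v)$ the \emph{value} of $v$.

\begin{definition}
The operation $\mathsf{Delete}(u)$ replaces $(G,f)$ by $(G-u,f_{-u})$. If $uw$ is an edge and $f(u)>f(w)$, then $\mathsf{DeleteSave}(u,w)$ does the same, except that $w$ keeps its value. The graph $G$ is \emph{weakly $f$-degenerate} if such operations can remove all its vertices with no value negative at any time. If $f$ is the constant $d$, we say \emph{weakly $d$-degenerate}.
\end{definition}

Following the operations, one can color a weakly $f$-degenerate graph from any lists of sizes $f(v)+1$, also in the setting of DP-coloring. A weakly $d$-degenerate graph has DP-paint number at most $d+1$ \cite{BL} and Alon--Tarsi number at most $d+1$ \cite{ZZZ}.

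Thomassen \cite{T95} showed that lists of size $3$ suffice for planar graphs of girth at least $5$. Han, Wang, Wu, Zhou and Zhu \cite{HWWZZ} proved that these graphs are weakly $2$-degenerate, even when certain $4$-cycles are allowed. Davies and Smith-Roberge \cite{DS} merged the girth $5$ result with the weak $4$-degeneracy of planar graphs \cite{BLS} into one theorem on local girth. All these proofs work along the outer face of a plane graph.

For ordinary coloring, sparsity is known to be enough. Using the potential method of Kostochka and Yancey \cite{KY}, Liu and Postle \cite{LP} proved that a $4$-critical graph of girth at least $5$ on $n$ vertices has at least $(5n+2)/3$ edges. A bound with leading term $(5/3+\varepsilon)n$, from an unpublished manuscript of Postle, is announced there. For list and DP-coloring, the best bound we know of is $(8n+1)/5$ for $n\ge11$, proved without a girth condition by Bradshaw, Choi, Kostochka and Xu \cite{BCKX} (see also \cite{B}). It does not reach the density $5/3$ of planar graphs of girth $5$.

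We pass the density $5/3$ for weak degeneracy. Let $\mad(G)$ be the largest average degree of a subgraph of $G$.

\begin{theorem}\label{thm-mad}
Every graph $G$ of girth at least $5$ with $\mad(G)\le \frac{747}{224}=\frac{10}{3}+\frac1{672}$ is weakly $2$-degenerate.
\end{theorem}

This follows from a statement in which the values may vary. A nonempty set $X\subseteq V(G)$ is \emph{reducible} in $(G,f)$ if $G[X]$ is weakly $f_{-(V(G)\setminus X)}$-degenerate. We call $(G,f)$ \emph{irreducible} if $G$ is nonempty and has no reducible set.

\begin{theorem}\label{thm-dense}
If $G$ has girth at least $5$, $f\le 2$, and $(G,f)$ is irreducible, then
\[
448\,|E(G)|+349\sum_{v\in V(G)}\bigl(2-f(v)\bigr)>747\,|V(G)|.
\]
\end{theorem}

If $X$ is reducible in $(G,2)$, then every coloring of $G-X$ from lists of size $3$ extends to $G$. Thus Theorem~\ref{thm-dense} gives the first corollary below. The second follows from Theorem~\ref{thm-mad} and Euler's formula.

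\begin{corollary}\label{cor-crit}
Every $4$-critical, $4$-list-critical or DP-$4$-critical graph of girth at least $5$ on $n$ vertices has more than $(\frac53+\frac1{1344})n$ edges.
\end{corollary}

\begin{corollary}\label{cor-torus}
Every graph of girth at least $5$ that embeds in the plane, the projective plane, the torus or the Klein bottle is weakly $2$-degenerate.
\end{corollary}

The graphs in Corollary~\ref{cor-torus} were known to be $3$-colorable \cite{T94,TW}. For the torus and the Klein bottle we are not aware of an earlier proof that they are $3$-choosable.

For a graph $G$ on a surface, the \emph{edge-width} $\ew(G)$ is the minimum length of a non-contractible cycle.

\begin{theorem}\label{thm-surf}
Assume $G$ has girth at least $5$ and is embedded in a surface of Euler genus $g\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item If $G$ is not weakly $2$-degenerate, then the same is true of some induced subgraph with fewer than $2240(g-2)$ vertices.
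\item If $\ew(G)\ge 4500\ln(2240g)$, then $G$ is weakly $2$-degenerate.
\end{enumerate}
\end{theorem}

Bounds of these orders for $3$-choosability are due to Postle \cite{P} and to Postle and Thomas \cite{PT}. Postle and Smith-Roberge \cite{PS} obtained the analogue of (2) for DP-coloring. The logarithm in (2) is necessary: there are $n$-vertex graphs of girth $\Omega(\log n)$ that are not $3$-colorable \cite{E}, and they embed with Euler genus at most $n^2$.

Corollary~\ref{cor-crit} fails for girth $4$, since there are triangle-free $4$-critical graphs of density tending to $5/3$ (see \cite{LP}). We do not determine the best constant in Theorem~\ref{thm-mad}. Our results do not cover the plane graphs with $4$-cycles allowed in \cite{HWWZZ}, and they do not concern weak $4$-degeneracy.

The proof is self-contained and uses no embedding before Theorem~\ref{thm-surf}. It follows the potential method of \cite{KY}, with vertex weights that depend on the number of available colors as in \cite{BCKX}. The main tool is Lemma~\ref{lem-save}: a save either preserves irreducibility or splits the graph into two irreducible parts, and induction applies to both parts.

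\section{Some preliminaries}

A \emph{pair} is a graph of girth at least $5$ together with a function $f\le2$. We denote a pair by a single letter $H$, and $H-U$ always carries the function $f_{-U}$. A pair is \emph{degenerate} if its graph is weakly $f$-degenerate. We often use the following consequence of the girth: a vertex outside a $5$-cycle has at most one neighbor on it, and a vertex outside a $6$-cycle has at most two.

A vertex is \emph{full} if its value is $2$, and \emph{low} otherwise. Its \emph{excess} is
\[x(v)=\deg(v)-f(v)-1,\]
which is non-negative in an irreducible pair. A vertex is \emph{tight} if $x(v)=0$, and a subgraph or pair is tight if all its vertices are. We write $x(U)$ and $f(U)$ for sums over $U$. Passing to $H-U$ does not change the excess of any remaining vertex.

\begin{observation}\label{obs-core}
If $H$ is irreducible, then so are its components and all nonempty pairs $H-U$. If $H$ is not degenerate, then there is a nonempty set $C$ such that $(H[C],f)$ is irreducible and $H-C$ is degenerate.
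\end{observation}

The first statement is immediate. For the second, take $C$ minimal with $H-C$ degenerate. If $X$ were reducible in $(H[C],f)$, then removing $X$ first would show that $H-(C\setminus X)$ is degenerate.

For a pair $H$ with $n$ vertices and $e$ edges, let $d(H)=\sum_v(2-f(v))$. Then $x(H)=2e-3n+d(H)$. The \emph{potential} of $H$ is
\[
p(H)=6n-5e+6.98\,x(H)=8.96\,e-14.94\,n+6.98\,d(H).
\]
All decimals in this paper are exact. Theorem~\ref{thm-dense} says that irreducible pairs have positive potential.

We record three formulas. If $U$ spans $e(U)$ edges, then
\begin{equation}\label{eq-del}
\gamma(U):=p(H)-p(H-U)=|U|+1.98\,x(U)-5f(U)+5e(U).
\end{equation}
Next, assume that $\ell+m$ edges leave a set $J$. Let $J^*$ be the pair on $H[J]$ obtained by \emph{lowering along} $\ell$ of these edges, that is, by subtracting $1$ from the value of the end in $J$ of each of them. Then
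\begin{equation}\label{eq-cut}
p(H)=p(J^*)+p(H-J)+1.98\,m-5\ell.
\end{equation}
Finally, assume that $W$ can be ordered so that each of its vertices has value at most $0$ once the earlier ones are deleted. By \eqref{eq-del},
\begin{equation}\label{eq-zero}
p(H)\ge |W|+1.98\,x(W)+p(H-W).
\end{equation}
If $H$ is irreducible and $W=V(H)$, then the last vertex is isolated and has negative value. In that case we may and do read $p(H-W)$ as $5$ in \eqref{eq-zero}.

\begin{lemma}\label{lem-save}
Assume $H$ is irreducible, $u$ is full, and $w$ is a neighbor of $u$ of value $1$. Let $A$ be empty, or let $A\not\ni w$ induce a tree of vertices of value $1$ that is joined to $u$ by exactly one edge. Put $U=A\cup\{u\}$, and obtain $H'$ from $H-U$ by adding $1$ to the value of $w$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $H'$ is irreducible, and $p(H)=\gamma(U)+6.98+p(H')$.
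\item $V(H)\setminus U$ has a partition into nonempty sets $C$ and $R$, where $R$ is connected and contains $w$. The pair $C$, with the values of $H-U$, and the pair $R=H-U-C$ are irreducible. If $m$ edges join $C$ to $R$, then
\[p(H)=\gamma(U)+p(C)+p(R)+1.98\,m.\]
No vertex of $C$ that is tight in $H$ has a neighbor in $R$.
\end{enumerate}
If $w$ is tight, then (ii) holds.
\end{lemma}

\begin{proof}
The pair $H'$ is not degenerate. Otherwise $H$ would be degenerate: apply $\mathsf{DeleteSave}(u,w)$, delete $A$ in order of distance from $u$ in the tree, and then remove $H'$. Take $C$ for $H'$ as in Observation~\ref{obs-core}, and let $R$ consist of the other vertices of $H'$. If $R=\emptyset$, then (i) holds, and $w$ is not tight in $H$ because its excess has dropped by $1$.

Otherwise every component of $R$ contains $w$, since a component without $w$ would be reducible in $H$. The formula is \eqref{eq-cut} with $\ell=0$. The excess of a vertex in $C$ is its excess in $H$ minus its number of neighbors in $R$, which gives the last statement of (ii).
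\end{proof}

We refer to this lemma by saying that $u$ \emph{saves} $w$, with $A=\emptyset$ unless $A$ is specified. In case (ii) the save \emph{splits}, and $C,R,m$ have the meaning above.

A pair is \emph{admissible} if it is irreducible and every induced subgraph of its graph is weakly $2$-degenerate. Such a pair has a low vertex. All irreducible pairs on its induced subgraphs are again admissible. The next lemma is a Gallai-type statement (compare \cite{BL}).

\begin{lemma}\label{lem-tight}
Assume $H$ is connected, admissible and tight. Then its cycles are pairwise disjoint. If $H$ has $n$ vertices and $t$ cycles, and $s=n-5t$, then $s\ge0$, $p(H)=5+s$ and $d(H)=3t+2+s$.
\end{lemma}

\begin{proof}
Suppose a $2$-connected block $B$ is not a cycle, and delete all vertices outside $B$. The resulting pair has a full vertex $u$ adjacent to a vertex $w$ of value $1$. Let $u$ save $w$. The save splits, which is impossible as $B-u$ is connected and tight. Since $H$ has maximum degree at most $3$, its cycles are therefore disjoint. So $H$ has $n-1+t$ edges, and the formulas follow.
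\end{proof}

Such a pair is \emph{exceptional} if $p(H)\le6$. An exceptional pair is a single vertex of value $-1$, a $5$-cycle, a $6$-cycle, or has at least two end-blocks. In the last case all end-blocks are $5$-cycles, except that one may be a $6$-cycle or a pendant edge when $p(H)=6$. A leaf has value $0$. Apart from the single vertex, every exceptional pair has $d\ge5$.

A \emph{pendant pentagon} is a tight $5$-cycle with at least four low vertices. An admissible pair is \emph{clean} if it is not exceptional and has no pendant pentagon. To check this, it suffices to exclude pendant pentagons, the single vertex and the tight $6$-cycle. A pair is \emph{active} if the subgraph induced by its tight low vertices has a component $P$ such that either no neighbor of $P$ is low or no neighbor of $P$ is tight. (Neighbors of a set lie outside it.) The following is the statement we prove by induction.

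\begin{theorem}\label{thm-ind}
Assume $H$ is admissible and not exceptional. Then:
\begin{enumerate}[label=(\alph*)]
\item $p(H)\ge6.75$;
\item $p(H)\ge6.85$ if $H$ is clean and has a tight low vertex;
\item $p(H)\ge7.4$ if $H$ is clean and active and $x(H)\ge2$.
\end{enumerate}
\end{theorem}

If Theorem~\ref{thm-ind} holds up to some number of vertices, then admissible pairs of that size have $p=5$ or $p\ge6$, and they also satisfy the following.
\begin{enumerate}[label=(\alph*),start=4]
\item If $H$ is clean and active, then $p(H)\ge6.98$.
\item If $H$ is clean and active, has at least $3$ vertices, and $d(H)\le4$, then $p(H)\ge7.4$.
\item In a split, $p(R)\ge6$. Moreover $p(R)\ge7.75$ if $R$ is not tight, and $p(R)\ge7.98$ if $w$ is not tight.
\end{enumerate}
For (d) and (e) we may assume $x(H)\le1$. If $x(H)=0$, then $p(H)\ge7$, and $n\ge3$ implies $d(H)\ge5$. If $x(H)=1$, then $p(H)-6.98=6n-5e$ is an integer, which is non-negative by (a). If it is zero, then $n\ge10$ by the girth, so $d(H)=3n/5+1\ge7$. Statement (f) follows from (a) and \eqref{eq-zero} with $W=\{w\}$.

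\section{Proof of Theorem~\ref{thm-ind}}

Let $G$ be a counterexample with the fewest vertices. Then (a)--(f) are available for all smaller pairs. The pair $G$ is connected, $x(G)\ge1$ and $p(G)<7.4$. If $x(G)=1$ or $G$ is not active, then $p(G)<6.85$. A vertex of a smaller pair is \emph{lowered} if its value there is less than its value in $G$.

\begin{lemma}\label{lem-bridge}
All values in $G$ are at least $1$, and $G$ has no bridge. In particular, no tight vertex is a cut-vertex.
\end{lemma}

\begin{proof}
Suppose $f(v)\le0$. By \eqref{eq-zero}, $p(G)\ge7.98$ if $x(v)\ge1$. Otherwise $x(G-v)\ge1$ and $p(G)\ge7.75$.

Suppose a bridge has sides $A$ and $B$, where $x(A)\ge1$. Lower both sides along the bridge. By \eqref{eq-cut}, $p(G)=p(A)+p(B)-5\ge p(B)+1.75$. Hence $p(B)=5$ and $p(G)\ge6.75$. But now $B$ contains a pendant pentagon of $G$, so $G$ is not a counterexample.
\end{proof}

\begin{lemma}\label{lem-two}
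Every cycle of $G$ has at least two full vertices.
\end{lemma}

\begin{proof}
A shortest counterexample $Z$ is induced. If $x(Z)=0$, then at most one edge leaves $Z$, contrary to $x(G)\ge1$ and Lemma~\ref{lem-bridge}. So $x(Z)\ge1$ and $G-Z$ is nonempty. By \eqref{eq-del}, $p(G)\ge1.98\,x(Z)+p(G-Z)$. This is at least $6.98$, and at least $8.73$ if $x(G)\ge2$, a contradiction.
\end{proof}

Consider a split in $G$ with $A=\emptyset$ in which $C$ is exceptional. Then $C$ is not a single vertex. By Lemmas~\ref{lem-bridge} and~\ref{lem-two}, either $C$ is a cycle with two lowered vertices, or each end-block has a lowered vertex other than its cut-vertex. Thus
\begin{equation}\label{eq-low}
\text{if $C$ is exceptional, then $u$ has at least two neighbors in $C$.}
\end{equation}

\begin{lemma}\label{lem-tcycle}
No tight cycle of $G$ contains a low vertex.
\end{lemma}

\begin{proof}
Otherwise such a cycle $Z$ has a full vertex $u$ next to a low vertex $w$. Let $u$ save $w$. The save splits with $Z-u\subseteq R$, and $m\ge1$ since $u$ is not a cut-vertex. By \eqref{eq-low}, $p(C)\ge6.75$.

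The tight cycles of $G$ are disjoint, by Lemma~\ref{lem-tight} applied after deleting the non-tight vertices. So if $R$ is tight, then no vertex of $Z-u$ lies on a cycle of $R$, and $p(R)\ge9$. Otherwise $p(R)\ge7.75$. Hence $p(G)\ge-9+6.75+7.75+1.98=7.48$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-one}
If a cycle $Z$ of $G$ has $x(Z)=1$ and exactly two full vertices, then these are consecutive on $Z$.
\end{lemma}

\begin{proof}
Otherwise $Z$ consists of full vertices $u,u'$ and two nonempty paths $A,B$ of low vertices, named so that $B\cup\{u'\}$ is tight. Let $u$ save its neighbor in $B$, with this set $A$; Lemma~\ref{lem-two} allows that. Then $\gamma(U)=|A|-7.02$, and the save splits with $W=B\cup\{u'\}\subseteq R$. Applying \eqref{eq-zero} to $W$ gives
\[p(G)\ge-3.02+p(C)+p(R-W)+1.98\,m.\]
Since $x(G)=1+m+x(C)+x(R-W)$, this is at least $6.98$, and at least $8.73$ if $x(G)\ge2$, a contradiction.
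\end{proof}

\begin{lemma}\label{lem-split}
Assume a save in $G$ with $A=\emptyset$ splits. Then $C$ is not exceptional or $m\ge2$. Moreover, $R$ is tight and has at most two vertices.
\end{lemma}

\begin{proof}
Suppose $C$ is exceptional and $m\le1$. Let $Z$ be a cycle of $C$ with at most two vertices of degree $3$ in $C$. Its other vertices cannot all be lowered, so one of them is low in $G$. By Lemma~\ref{lem-tcycle}, $Z$ contains the end of an edge to $R$. Hence there is at most one such cycle, and it has $x(Z)=1$ in $G$.

If $C$ is a cycle, then it is a $6$-cycle with two opposite lowered vertices, contrary to Lemma~\ref{lem-one}. Otherwise $C$ has exactly two end-blocks, a $5$-cycle $Z$ and a pendant edge. Its blocks then form a chain, so $Z$ is its only cycle, and $C$ consists of $Z$ and a leaf $z$. The vertices of $Z$ that are full in $G$ are the neighbor of $z$ and one neighbor of $u$. Since $uz$ is an edge, they are not adjacent. This again contradicts Lemma~\ref{lem-one}.

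Put $y=p(C)+1.98(x(u)+m)$, so that $p(G)=y+p(R)-9$. By Lemma~\ref{lem-bridge}, $x(u)+m\ge1$, and hence $y\ge8.73$. Thus $p(R)<7.67$, so $R$ is tight and $p(R)\le7$. It remains to show that $R$ is a tree.

A cycle in $R$ has at least five vertices, all of degree $3$ in $G$ by Lemma~\ref{lem-tcycle}. The third edge at each of them leaves $R$ or is a bridge of $R$. Since $G$ has no bridge, at least five edges of $G$ leave $R$. So either $x(u)+m\ge3$, or $x(u)+m=2$ and $u$ has no neighbor in $C$. Using \eqref{eq-low} in the second case, we get $y\ge10.71$ and $p(G)\ge7.71$, a contradiction.
\end{proof}

In particular, a save in $G$ with $A=\emptyset$ and $w$ non-tight does not split. A \emph{cluster} is a component of the subgraph of $G$ induced by the low vertices. By Lemma~\ref{lem-two}, a cluster $Q$ is a tree. Exactly $x(Q)+2$ edges leave it, they have distinct ends outside $Q$, and $\gamma(Q)=|Q|-5+1.98\,x(Q)$.

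\begin{lemma}\label{lem-cluster}
Every full neighbor of a tight low vertex is tight. Every cluster $Q$ has
\[(x(Q),|Q|)\in\{(1,1),(1,2),(1,3),(2,1)\}.\]
Moreover, $p(G)<6.85$.
\end{lemma}

\begin{proof}
Suppose a non-tight full vertex is adjacent to a tight low vertex, and let it save that vertex. By Lemma~\ref{lem-split}, $|R|\le2$, so $m\ge1$ and $p(C)+1.98m\ge8.73$. Then $p(G)\ge-7.02+6+8.73=7.71$, a contradiction.

Suppose $x(Q)=0$. Then $Q$ is a path with two tight full neighbors $u,u'$. Let $u$ save its neighbor in $Q$. Since $Q\cup\{u'\}\subseteq R$, we have $|Q|=1$ and $R=Q\cup\{u'\}$. So $m=2$, and the other two neighbors of $u'$ are non-tight. By symmetry, so are the other two neighbors of $u$. These have no neighbor in $R$, so $x(C)\ge1$. Thus $p(G)\ge-9+6.75+7+3.96=8.71$, a contradiction.

So every cluster contains a non-tight vertex. If $p(G-Q)=5$, then $G-Q$ has a $5$-cycle with four lowered vertices. This forces $|Q|\ge4$ and $x(Q)\ge2$, whence $p(G)\ge7.96$. Therefore $p(G)\ge\gamma(Q)+6$ for every cluster $Q$.

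If $G$ were active, then by the first two paragraphs some cluster would have $x(Q)\ge2$ and $|Q|\ge3$, giving $p(G)\ge7.96$. So $p(G)<6.85$ and $\gamma(Q)<0.85$, which leaves the four listed cases.
\end{proof}

\begin{lemma}\label{lem-far}
No full vertex of $G$ has two low neighbors.
\end{lemma}

\begin{proof}
Otherwise a full vertex $u$ has a neighbor $w$ in a cluster $Q$ and a neighbor in another cluster $A$. Let $u$ save $w$, with this set $A$. We have
\[\gamma(U)=-9+|A|+1.98\,(x(u)+x(A))\ge-6.02.\]
Suppose the save splits. If $m=0$, then $Q\subseteq R$, and $p(R)\ge7.98$ by \eqref{eq-zero} with $W=Q$. So in every case $p(R)+1.98m\ge7.98$, and $p(G)\ge6.96$, a contradiction.

Thus $\gamma(U)+6.98+p(H')<6.85$. It follows that $p(H')=5$, $x(u)=0$ and $|A|=x(A)=1$. As $H'$ is tight, $Q$ is the only cluster in it, so $d(H')\le|Q|+3\le6$. By Lemma~\ref{lem-tight}, $H'$ is a $5$-cycle. It contains two neighbors of $u$, a contradiction.
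\end{proof}

Call a vertex \emph{old} if it is low in $G$. Each cluster has exactly one non-tight vertex, and its other vertices have degree $2$. So a cycle that meets a cluster contains its non-tight vertex. By Lemma~\ref{lem-far}, a $5$-cycle meets at most one cluster.

\begin{lemma}\label{lem-small}
Every cluster $Q$ has $x(Q)=1$ and $|Q|\le2$, and its three neighbors are tight.
\end{lemma}

\begin{proof}
Let $v$ be the non-tight vertex of $Q$. We exclude three cases in turn.

\emph{Case 1: $x(Q)=1$ and $Q$ has a non-tight neighbor $u$.} By Lemma~\ref{lem-cluster}, $u$ is adjacent to $v$. Let $u$ save $v$. The result $H'$ is irreducible, $Q$ is tight in $H'$, and $p(G)\ge p(H')-0.04$.

A lowered neighbor of $Q$ is not adjacent to $v$, so it is tight by Lemma~\ref{lem-cluster}. Its remaining neighbor is full in $H'$, by Lemma~\ref{lem-far} and the girth. So $H'$ is active. A $5$-cycle of $H'$ through $v$ has no lowered vertex, and hence at most three low vertices. Any other tight $5$-cycle has at most one low vertex. Also $H'$ is not a single vertex or a $6$-cycle, as it contains four neighbors of $u$. So $H'$ is clean, and (d) gives $p(G)\ge6.94$.

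\emph{Case 2: $|Q|=3$, or $x(Q)=2$ and $v$ has a tight neighbor.} Here $\gamma(Q)\ge-0.04$. The lowered vertices of $G-Q$ are either three tight vertices, or four pairwise non-adjacent vertices of which one is tight. They have no old neighbors in $G-Q$, so $G-Q$ is active. Its tight cycles contain no old vertex, so it is clean. Again $p(G)\ge6.94$.

\emph{Case 3: $x(Q)=2$ and all four neighbors of $v$ are non-tight.} Let one of them save $v$; this does not split. In the resulting pair let a second one save $v$. A $5$-cycle now has at most two lowered vertices. If the second save does not split, then its result is clean, and it is active because of $v$. So $p(G)\ge-0.08+6.98=6.9$.

If it splits, then $p(R)\ge7.98$ and $p(G)\ge0.92+p(C)+1.98m$. Hence $m=0$ and $p(C)=5$. But then $C$ has no old vertex, and so no pendant pentagon, a contradiction.
\end{proof}

\begin{lemma}\label{lem-main}
Every cluster is a single vertex, and every vertex at distance $2$ from it is non-tight.
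\end{lemma}

\begin{proof}
Suppose not, and let $k\in\{1,2\}$ be the largest size of a cluster.

If $k=2$, take a cluster $\{v,w\}$ with $w$ tight, and let the other neighbor $u$ of $w$ save $w$. By Lemma~\ref{lem-split}, $R=\{w\}$. Put $H=C$; then $p(H)=p(G)+1.02$.

If $k=1$, take a low vertex $v$ with a neighbor $u$ that has a tight neighbor $r$. Let $u$ save $v$, and put $H=H'$. Then $p(H)=p(G)+2.02$. In this case $p(G)<6.75$, as $G$ has no tight low vertex. Thus
\begin{equation}\label{eq-goal}
p(H)<8.77\ \text{ if } k=1,\qquad p(H)<7.87\ \text{ if } k=2.
\end{equation}

In both cases $H$ is connected and admissible. In $H$, the vertex $v$ is tight and low, and its neighbors $a,b$ are tight and full. Two neighbors of $u$ are lowered, from $2$ to $1$; call them \emph{marked}. All other values and excesses are as in $G$. For the rest of this proof $v$ does not count as old. A $5$-cycle has at most $k$ old vertices and at most one marked vertex. Each of the following steps is proved by contradicting \eqref{eq-goal}.

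\medskip\noindent\emph{Step 1: $H$ has no bridge.}
Suppose a bridge has sides $A\ni v$ and $B$, both lowered along it. As $G$ has no bridge, $B$ contains a marked vertex. A tight side contains at most one old vertex, since the bridge must join such a vertex to the rest of its cluster. So a tight side has $d\le4$. No value is negative, and hence neither side is exceptional. Thus $p(H)=p(A)+p(B)-5\ge8.5$, and $k=1$.

Now a tight cycle of $A$ has at most three low vertices, so $A$ is clean. The neighbors of $a$ and $b$ other than $v$ are full in $H$. So the component of tight low vertices containing $v$ has no low neighbor in $A$, and $A$ is active. If $x(A)\le1$, then $A$ has at most one old vertex and $d(A)\le4$. By (c) or (e), $p(A)\ge7.4$, and so $p(H)\ge9.15$.

\medskip\noindent\emph{Step 2: If exactly two edges of $H$ leave a set $J\not\ni v$, then the pair $J^*$ obtained by lowering along one of them is not irreducible.}
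Suppose it is. By \eqref{eq-cut}, $p(H)=p(J^*)+p(H-J)-3.02$. A $5$-cycle of $J^*$ has at most four low vertices, and has four only if it contains the end of the chosen edge. So $p(J^*)\ge6$, whence $p(H)\ge7.98$ and $k=1$.

If $H-J$ is tight, then it has no old vertex and $d(H-J)\le1+2+2=5$. So if $p(H-J)=5$, then $H-J$ is a $5$-cycle with both marked vertices, which is impossible. Hence $p(H)\ge8.98$.

\medskip\noindent\emph{Step 3: If $a$ saves $v$ in $H$, then $m=1$, $p(C)\ge6$, and $a$ has two neighbors in $C$.}
The save splits with $v,b\in R$, and $m\ge1$ by Step~1. If $a$ has $\ell$ neighbors in $C$, then \eqref{eq-cut} gives $p(H)\ge10+1.98m-5\ell$. Together with Step~2, this shows that $\ell=2$.

Call $C$ \emph{poor} if $k=1$ and $C$ is exceptional, or if $k=2$ and $p(C)=5$. If $C$ is tight, then every cluster meeting $C$ has its non-tight vertex in $C$, and that vertex has a neighbor in $R$. In any case no value in $C$ is negative, and a $5$-cycle of $C$ has at most $k+2$ low vertices. So for $k=1$, a poor $C$ is a $6$-cycle with at most four lowered vertices, the others being old. For $k=2$, a poor $C$ has two end-blocks, each containing a whole cluster, a marked vertex and a neighbor of $a$.

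Consequently, if $C$ is poor, then $p(C)=7-k$ and $m\ge2$. If moreover $m=2$, then both marked vertices lie in $C$, and both edges to $R$ start in clusters contained in $C$. If $C$ is not poor, then $p(C)\ge6.75$ for $k=1$ and $p(C)\ge6$ for $k=2$. It remains to exclude $m\ge2$.

If $m\ge3$, then $p(H)\ge-9+(7-k)+6+5.94=9.94-k$. So assume $m=2$.

Suppose $R=\{v,b\}$. Then $p(H)=p(C)+1.96$, and $C$ is not poor because $b$ has no old neighbor. For $k=2$ this gives $p(H)\ge7.96$. For $k=1$, the pair $C$ is clean and contains the tight low vertex $r$, so (b) gives $p(H)\ge8.81$.

Hence $R'=R-v$ has at least two vertices, and
\[p(H)=p(C)+p(R')-4.04.\]
The values in $R'$ arise from those in $G$ by three unit decreases, at $b$ and at the ends of the two edges to $C$, together with unit decreases at the marked vertices. By Lemma~\ref{lem-tcycle}, every low vertex on a tight cycle of $R'$ is lowered. So $R'$ is not a tight $5$-cycle or $6$-cycle, and a pendant pentagon of $R'$ uses the first three decreases and a marked vertex. The other marked vertex alone cannot create a second end-block of an exceptional pair, since it has value $1$. Thus $p(R')\ge6.75$.

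If $C$ is not poor, this gives $p(H)\ge9.46$ for $k=1$ and $p(H)\ge8.71$ for $k=2$. If $C$ is poor, then $R'$ has at most three lowered vertices. They are tight by Lemma~\ref{lem-small}, and have no old neighbor in $R'$ by Lemma~\ref{lem-far}. So $R'$ is clean and active, and (d) gives $p(H)\ge(7-k)+6.98-4.04=9.94-k$. This proves Step~3.

\medskip
Let $C_a$ and $R_a$ be the parts in Step~3, and let $e_a$ be the edge between them. Step~3 also holds with $b$ in place of $a$, giving $C_b$ and $e_b$.

Suppose $J=C_a\cap C_b$ is nonempty. An edge leaving $C_a$ either is $e_a$ or ends at $a$, and an edge from $J$ to $a$ must be $e_b$. The same holds with $a$ and $b$ exchanged. So only $e_a$ and $e_b$ can leave $J$. By Step~1 both do, and they are distinct. Deleting $C_a\setminus J$ from the pair $C_a$ gives an irreducible pair, which is $J$ lowered along $e_b$ alone. This contradicts Step~2.

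So $C_b$ lies in $K=R_a-\{v,b\}$. If the other end of $e_b$ is in $K$, then $p(K)\ge p(C_b)+5+1.98$ by \eqref{eq-cut}. Otherwise that end is in $C_a$. Then $C_b$, with one value decreased by $1$, is a union of components of $K$, and again $p(K)\ge p(C_b)+6.98$. In $R_a$ the vertices $v$ and $b$ have values $0$ and $2$, so $p(R_a)=p(K)-3\ge9.98$. Therefore
\[p(H)\ge-9+6+9.98+1.98=8.96,\]
contrary to \eqref{eq-goal}.
\end{proof}

Now $G$ has no tight low vertex, so $p(G)<6.75$. Since $G$ is admissible, it has a low vertex $v$, and
\begin{equation}\label{eq-last}
p(G-v)=p(G)+2.02<8.77.
\end{equation}
Call the three neighbors of $v$ \emph{targets}. In $G-v$ each target is tight and low and has two non-tight full neighbors. These six neighbors are distinct, and by Lemma~\ref{lem-small} none is adjacent to an old vertex.

Starting from $G-v$, we apply the following step to a pair $J$ containing at least two targets. It is applied at most twice. Choose a target $b$ with neighbors $y,y'$, where $y$ is still full, and let $y$ save $b$. Such a choice exists in the second step, since the vertex $y$ of the first step is adjacent to at most one neighbor of $b$. The save splits, and either $R=\{b\}$ or $y'\in R$. There are three outcomes.
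\begin{enumerate}[label=(\Roman*)]
\item $R=\{b\}$. Then $m=1$ and $p(J)\ge p(C)+0.96$. We continue with $C$.
\item $m=0$. Then $p(J)\ge p(C)+p(R-b)-6.02$. We continue with $C$ and $R-b$.
\item $y'\in R$ and $m\ge1$. Then $p(J)\ge p(C)+1.98m+0.73$ by (f). We stop.
\end{enumerate}
In (I) and (II), every other target of $J$ lies in one of the new pairs, with value $1$ and with both its neighbors, which are still non-tight.

We claim that $C$ is clean whenever $m\le1$, and that $R-b$ is clean in (II). No value in these pairs is negative. A target keeps a non-tight neighbor, so it lies on no tight cycle. Any other low vertex is a neighbor of one of the at most two deleted vertices $y$, or is old, or is a vertex $y'$ from outcome (II). A vertex of the last two kinds is tight only if it is the end of the single edge between $C$ and $R$. So a tight $5$-cycle has at most three low vertices, and a tight $6$-cycle has at most five. This proves the claim. In particular, $p(J)\ge9.46$ in (III).

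Among the pairs with which we continue, one with no target has $p\ge6.75$. One with a target is active and has $x\ge2$, so $p\ge7.4$ by (c). One with two targets therefore has
\[p\ge\min\{7.4+0.96,\ 7.4+6.75-6.02,\ 9.46\}=8.13.\]
Finally,
\[p(G-v)\ge\min\{8.13+0.96,\ 8.13+6.75-6.02,\ 7.4+7.4-6.02,\ 9.46\}=8.78.\]
This contradicts \eqref{eq-last} and proves Theorem~\ref{thm-ind}.\qed

\section{Proofs of Theorems~\ref{thm-mad}, \ref{thm-dense} and~\ref{thm-surf}}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
We show by induction that every irreducible pair $H$ has $p(H)>0$. If $H$ is admissible, then $p(H)\ge5$. Otherwise let $K$ be a minimal induced subgraph that is not weakly $2$-degenerate, and give all its vertices value $2$. By \eqref{eq-cut} with $\ell=0$ we have $p(H)\ge p(K)+p(H-K)$, and $p(H-K)\ge0$ by induction. So it suffices to show that $p(K)>0$.

By minimality, $K$ is connected and irreducible, so it has minimum degree at least $3$. For each vertex $y$, the pair $K-y$ is admissible and $d(K-y)=\deg(y)$. Its low vertices have value $1$ and are pairwise non-adjacent, so it is clean. In particular $K$ is not cubic, since by Lemma~\ref{lem-tight} a tight admissible pair with $d=3$ is a single vertex.

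If some vertex $y$ has degree at least $5$, then $p(K)\ge-5.04+6.75>0$. If $K$ is $4$-regular, then $p(K)=2.98\,|V(K)|>0$. Otherwise some vertex $y$ of degree $4$ has a neighbor of degree $3$. Then $K-y$ is active, and (e) gives $p(K)\ge-7.02+7.4>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mad}]
If $G$ is not weakly $2$-degenerate, then Observation~\ref{obs-core} gives an induced subgraph $K$ with $(K,2)$ irreducible. By Theorem~\ref{thm-dense}, its average degree exceeds $747/224$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-surf}]
Assume $G$ is not weakly $2$-degenerate, and take $K$ as in the previous proof, with $n$ vertices. By Theorem~\ref{thm-dense} and Euler's formula,
\[747n<448\,|E(K)|\le448\cdot\tfrac53\,(n+g-2).\]
So $n<2240(g-2)$, which proves (1).

For (2) we use the growth of balls, as in \cite{PT}. Fix a vertex of $K$, and let $B_r$ be the set of vertices at distance at most $r$ from it in $K$. Assume $r\ge1$ and $2r+1<\ew(G)$. The fundamental cycles of a breadth-first tree of $K[B_r]$ have length at most $2r+1$, so they are contractible. Hence $K[B_r]$ lifts to the universal cover of the surface and is planar.

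Apply Theorem~\ref{thm-dense} to the pair obtained from $(K,2)$ by deleting all vertices outside $B_{r-1}$. The sum in that theorem counts the edges from $B_{r-1}$ to $B_r\setminus B_{r-1}$. Therefore
\[747\,|B_{r-1}|<448\,|E(K[B_r])|\le448\cdot\tfrac53\,|B_r|.\]
It follows that $n\ge(2241/2240)^r\ge\exp(r/2241)$ whenever $2r+1<\ew(G)$. Hence
\[\ew(G)\le4482\ln n+3<4500\ln(2240g).\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} A. Bernshteyn and E. Lee, Weak degeneracy of graphs, J. Graph Theory 103 (2023).
\bibitem{BLS} A. Bernshteyn, E. Lee and E. Smith-Roberge, Weak degeneracy of planar graphs, arXiv:2406.02792.
\bibitem{B} P. Bradshaw, Density of list- and correspondence-critical graphs, arXiv:2608.06757.
\bibitem{BCKX} P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs. II. Four colors, preprint, 2024.
\bibitem{DS} E. Davies and E. Smith-Roberge, Local weak degeneracy of planar graphs, arXiv:2504.21821.
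\bibitem{E} P. Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959) 34--38.
\bibitem{HWWZZ} M. Han, T. Wang, J. Wu, H. Zhou and X. Zhu, Weak degeneracy of planar graphs and locally planar graphs, Electron. J. Combin. 30 (2023); arXiv:2303.07901.
\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014) 323--329.
\bibitem{LP} C.-H. Liu and L. Postle, On the minimum edge-density of 4-critical graphs of girth five, J. Graph Theory 86 (2017); arXiv:1409.5295.
\bibitem{P} L. Postle, 3-list-coloring graphs of girth at least five on surfaces, arXiv:1710.06898.
\bibitem{PS} L. Postle and E. Smith-Roberge, Hyperbolicity theorems for correspondence colouring, arXiv:2303.16997.
\bibitem{PT} L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, Trans. Amer. Math. Soc. Ser. B 5 (2018).
\bibitem{TW} R. Thomas and B. Walls, Three-coloring Klein bottle graphs of girth five, J. Combin. Theory Ser. B 92 (2004).
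\bibitem{T94} C. Thomassen, Gr\"otzsch's 3-color theorem and its counterparts for the torus and the projective plane, J. Combin. Theory Ser. B 62 (1994).
\bibitem{T95} C. Thomassen, 3-list-coloring planar graphs of girth 5, J. Combin. Theory Ser. B 64 (1995) 101--107.
\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu, Arc weighted acyclic orientations and variations of degeneracy of graphs, arXiv:2308.15853.
\end{thebibliography}
\end{document}
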